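# Hole-hole binding energy in the strong coupling limit of the $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the leading term of the ground state energy of any fixed number of holes in the square lattice $t$-$J$ model at $t/J\to\infty$. The result covers all anisotropies from Ising to Heisenberg and includes Coulomb repulsion. Matching upper and lower bounds reduce the problem to spinless fermions in a ferromagnetic droplet of free shape, coupled to a classical spin texture. The stiffness of the texture is smaller than its semiclassical value by the exact factor $1/(\pi-1)$. This gives an exact variational formula for the two-hole binding energy at order $\sqrt{tJ}$, and a critical Coulomb coupling proportional to $t^{3/4}J^{1/4}$.

## 1. Introduction

The pairing of holes in a two-dimensional antiferromagnet has been studied since the discovery of high-$T_c$ superconductivity. We consider the Hamiltonian

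$$H=-t\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.})+J\sum_{\langle xy\rangle}\Big[S^z_xS^z_y+\frac\alpha2(S^+_xS^-_y+S^-_xS^+_y)\Big]+\sum_{i<j}\frac{\gamma}{|x_i-x_j|}\tag{1}$$

on an $L\times L$ torus with even $L$ and without double occupancy. Here $t,J>0$, $0\le\alpha\le1$, $\gamma\ge0$, and $x_i$ are the positions of the holes. Let $E_n$ be the lowest energy with $n$ holes. The binding energy is $\Delta=E_2+E_0-2E_1$, and by binding we mean $\Delta<0$.

Chernyshev, Dotsenko and Sushkov [1] calculated $\Delta$ with a variational wave function containing strings of unit length. They found $d$- and $p$-wave pairs which disappear at $t/J\approx2$–$3$, and argued that Coulomb repulsion destroys these pairs. Later analytical and numerical work has refined this picture at intermediate coupling [2–6].

At large $t/J$ the Nagaoka effect [7] creates a ferromagnetic droplet around a hole [8], and several holes are expected to share one droplet [9–11]. Diagonalization in a limited functional space gives evidence for a $p$-wave pair of size $\sim(t/J)^{1/4}$ [11,12]. The existing calculations of the many-hole droplet energy treat the spins as classical or Ising variables [10,11]. This is not controlled. Nagaoka's theorem fails for two holes, because a slowly twisted background acts as a gauge field and can lower their energy [13]. To our knowledge, the correct limiting problem for two or more holes has not been derived.

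In the present work we derive it, with no assumption about the background or the wave function. Put

$$R=(t/J)^{1/4},\qquad \gamma=q\,t^{3/4}J^{1/4}.\tag{2}$$

All limits are taken at $R\to\infty$ and $L/R\to\infty$, with $n,\alpha,q$ fixed. In particular, the thermodynamic limit may be taken first. Let $Je_{\rm AF}$ be the ground state energy per site of the undoped model. Polarization along a unit vector $\mathbf m$ costs $J\epsilon(\mathbf m)$ per site, where

$$\epsilon(\mathbf m)=\tfrac12[\alpha+(1-\alpha)m_z^2]-e_{\rm AF},\qquad \epsilon_0=\min\epsilon=\tfrac\alpha2-e_{\rm AF}\ge\tfrac12 .\tag{3}$$

The continuum problem involves a triple $(G,\mathbf m,\Phi)$. The droplet $G\subset\mathbb R^2$ is a bounded measurable set, and $\mathbf m$ is a measurable unit vector field on it. The function $\Phi(r_1,\dots,r_n)$ takes values in $V=(\mathbb C^2)^{\otimes n}$, on which Pauli matrices $\boldsymbol\tau_i$ act. We call the triple *admissible* if $\Phi$ is normalized, antisymmetric, belongs to $H^1(\mathbb R^{2n};V)$, vanishes outside $G^n$, and obeys $P_i\Phi=\Phi$ with $P_i=\frac12[1-\boldsymbol\tau_i\cdot\mathbf m(r_i)]$. Its energy is

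$$\mathcal F=\sum_i\Big(\|P_i\nabla_i\Phi\|^2+\kappa\|(1-P_i)\nabla_i\Phi\|^2\Big)+\sum_{i<j}\int\frac{q|\Phi|^2}{|r_i-r_j|}+\int_G\epsilon(\mathbf m),\qquad \kappa=\frac1{\pi-1}.\tag{4}$$

For smooth $\mathbf m$ the constraint leaves a single scalar amplitude $\psi$. The kinetic term is then $|(\nabla-i\mathcal A)\psi|^2+\frac\kappa4|\nabla\mathbf m|^2|\psi|^2$, where $\mathcal A$ is the Berry connection. Classical spins would give $\kappa=1$.

Our main result is

$$\lim\frac{E_n-E_0+4tn}{\sqrt{tJ}}=\mathcal E_n(q)\equiv\inf_{\rm admissible}\mathcal F .\tag{5}$$

Hence $\Delta/\sqrt{tJ}$ converges to $\mathcal D(q)=\mathcal E_2(q)-2\mathcal E_1$. We show that

$$\mathcal E_1=2j_0\sqrt{\pi\epsilon_0},\qquad -2.96\sqrt{\epsilon_0}\le\mathcal D(0)\le-1.55\sqrt{\epsilon_0},\tag{6}$$

where $j_l$ is the first positive zero of the Bessel function $J_l$. The value of $\mathcal E_1$ is the one predicted in Ref. [8]. There is also a finite critical coupling $q_c\ge1.18\,\epsilon_0^{1/4}$ such that

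$$\mathcal D(q)<0\ \text{ for }q<q_c,\qquad \mathcal D(q)=0\ \text{ for }q\ge q_c .\tag{7}$$

Equation (5) is the counterpart of the Pekar–Tomasevich limit for Fröhlich polarons [14]. The number $1/(\pi-1)$ is known as the correlation factor of vacancy diffusion [15]. The dressing of a spin twist by spin flips near the hole is known from studies of the Nagaoka state [7,16]. The main new step here is the lower bound, which shows that no other quantum effect survives at this order.

The paper is organized as follows. Section 2 introduces the representation of the holes and calculates $\kappa$. Section 3 gives the upper bound in (5), and Secs. 4 and 5 give the lower bound. In Sec. 6 we derive (6) and (7). Section 7 contains the conclusions.

## 2. Motion of the holes. Stiffness of the spin texture

An $n$-hole state is an antisymmetric function $\Psi(X)$ of the distinct positions $X=(x_1,\dots,x_n)$. Its value is a state of the spins on the remaining sites. To fix signs, we create the holes by applying $c_{x_1\uparrow}\cdots c_{x_n\uparrow}$ to a half-filled state with up spins at these sites. A hop then exchanges a hole and a spin, with the same sign on all bonds. A sublattice sign makes its amplitude $-t$.

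Let $e$ be one of the two lattice basis vectors. Define $(T_{ie}\Psi)(X)$ by evaluating $\Psi$ with $x_i$ replaced by $x_i+e$, and carrying the spin from $x_i$ to $x_i+e$. It is zero if $x_i+e$ holds another hole. Then

$$\frac{H-E_0+4tn}{\sqrt{tJ}}=R^2K+\frac{h-h_0}{R^2}+\sum_{i<j}\frac{qR}{|x_i-x_j|},\qquad K=\sum_{i,e}(2-T_{ie}-T_{ie}^\dagger),\tag{8}$$

where $Jh$ is the exchange term and $h_0=E_0/J$. We have

$$R^2\langle K\rangle\ge\sum_{i,e}\|g_{ie}\|^2,\qquad g_{ie}=R(T_{ie}-1)\Psi,\tag{9}$$

with equality if $\Psi$ vanishes whenever two holes are neighbors.

It is convenient to fill the holes, as in the spin-dopon representation [17]. Let $\omega_{x_i}$ put a spin on the site $x_i$, in the state $|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$ with the auxiliary spin $\boldsymbol\tau_i$. The operator $\Omega_X=\prod_i\omega_{x_i}$ maps $\Psi(X)$ into $V\otimes\mathcal S$, where $\mathcal S$ is the spin space of the full lattice. With $\boldsymbol\sigma_x=2\mathbf S_x$,

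$$\Omega^\dagger\Omega=2^n,\qquad\Omega^\dagger h\Omega=2^nh,\qquad\Omega\Omega^\dagger=\prod_iL_i,\qquad L_i=\tfrac12(1-\boldsymbol\tau_i\cdot\boldsymbol\sigma_{x_i}).\tag{10}$$

For $x\ne x'$ and the same auxiliary spin, $\omega_x^\dagger\omega_{x'}$ directly exchanges a hole at $x'$ with the spin at $x$. The second identity in (10) gives $h\ge h_0$ also in the presence of holes. Thus all three terms in (8) are nonnegative.

Let $G$ be a finite union of squares. Cutting the bonds on the boundary of $RG$ changes $h$ by $O(R)$. Therefore

$$h_0=e_{\rm AF}R^2|G|+h_0^{\rm out}+o(R^2),\tag{11}$$

where $h_0^{\rm out}$ is the lowest exchange energy of the complement of $RG$.

Now follow one marked spin at position $w\ne0$ relative to a hole. A step of the hole by $e$ sends $w$ to $\theta_ew$, where $\theta_ew=w-e$ for $w\neq e$ and $\theta_ee=-e$. The oriented edges $(e,w):w\to\theta_ew$ form a network of unit resistors. It is the square lattice without the origin, plus two special edges $(e,e)$. Let $\chi^e$ be the indicator of the special edge $(e,e)$, and put $du(e,w)=u(\theta_ew)-u(w)$.

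A finitely supported divergence-free current $I$ is orthogonal to the gradient of each coordinate of $w$. This gives

$$\sum_wI(e,w)=-\langle I,\chi^e\rangle .\tag{12}$$

The network is recurrent. Hence the square-summable functions on its edges split into two orthogonal subspaces [18]. One is the closure of the currents just described, and the other is the closure of the gradients of finitely supported functions. Let $I^e$ be the projection of $\chi^e$ on the first subspace. It is the current driven by a unit voltage source in the edge $(e,e)$, and by reflection symmetry it vanishes on the other special edge.

In the full lattice the resistance between $e$ and $-e$ is $2-4/\pi$ [19]. The origin contributes only a parallel path of resistance 2, since its transverse bonds carry no current. Without the origin the resistance is therefore $[(2-4/\pi)^{-1}-\frac12]^{-1}=\pi-2$. Adding the special edge in series, we obtain

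$$\langle I^e,I^{e'}\rangle=\langle I^e,\chi^{e'}\rangle=\kappa\,\delta_{ee'} .\tag{13}$$

## 3. Trial wave function. Upper bound for the energy

We first show that it suffices to consider smooth triples. In these, $G$ is a finite union of squares and $\mathbf m$ is smooth near $G$. The function $\Phi$ is smooth and is supported in the interior of $G^n$, away from the diagonals $r_i=r_j$.

Expand an admissible $\Phi$ in Slater determinants of its natural orbitals $\phi_k$. These belong to $H^1$, vanish outside $G$, and obey $P\phi_k=\phi_k$. Keeping finitely many of them changes $\Phi$ arbitrarily little in $H^1$, and the Coulomb form is continuous in $H^1$. The retained orbitals are the columns of a matrix $M(r)$ with two rows and rank at most one. Let $\vartheta$ be a smooth cutoff, equal to 0 below $a$ and to 1 above $2a$, with $|\vartheta'|\le2/a$. Then $\vartheta(|M|)M\to M$ in $H^1$ as $a\to0$, so we fix a small $a$.

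Let $M_\delta$ be $M$ mollified on the scale $\delta$. We use the argument of Schoen and Uhlenbeck [20]. By the Poincaré inequality, the squared distance of $M_\delta(r)$ from the matrices of rank at most one is bounded by $C\int_{|r'-r|<\delta}|\nabla M|^2$. This tends to zero uniformly in $r$. Hence, where $|M_\delta|>a/2$, the projector $P_\delta$ on the leading eigenvector of $M_\delta M_\delta^\dagger$ is smooth. It defines a smooth field $\mathbf m_\delta$.

The new orbitals $\vartheta(|M_\delta|)P_\delta M_\delta$ are a function of $M_\delta$ with bounded derivative, so they converge to $\vartheta(|M|)M$ in $H^1$. They are supported in the compact set $\{|M_\delta|\ge a\}$. The area of its part outside $G$ tends to zero, and $\mathbf m_\delta\to\mathbf m$ in measure on the rest. Thus, after normalization, $\mathcal F$ increases arbitrarily little. Finally, we enlarge the support slightly to a union of squares and remove the diagonals by a logarithmic cutoff. In two dimensions this also costs arbitrarily little.

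Now take a smooth triple. Let $Z\in\mathcal S$ be the product of spins pointing along $\mathbf m(x/R)$ inside $RG$ and of the ground state of the complement. Choose finitely supported real functions $u^\nu$ with $du^\nu-\chi^\nu$ close to $-I^\nu$, where $\nu$ runs over the two directions. The trial function is

$$\Psi(X)=R^{-n}\prod_i\Big[1+\frac1{2R}\sum_{\nu,w}u^\nu(w)\,\partial_\nu\mathbf m(x_i/R)\cdot\boldsymbol\sigma_{x_i+w}\Big]\,\Omega_X^\dagger\big[\Phi(X/R)\otimes Z\big].\tag{14}$$

It is antisymmetric, and its norm tends to one. Its value $\Psi(X)$ differs from $Z$, apart from a scalar factor, only on $O(1)$ sites of the product state. By (11), its exchange energy in (8) tends to $\int_G\epsilon(\mathbf m)$. Its Coulomb energy tends to the corresponding term of (4).

To find the kinetic energy, note that exchanging the spins at $x$ and $x+e$ acts on $Z$ as

$$1+(2R)^{-1}\partial_e\mathbf m\cdot(\boldsymbol\sigma_x-\boldsymbol\sigma_{x+e})+O(R^{-2}).$$

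The term with $\boldsymbol\sigma_x$ makes the spin at $x$ parallel to the auxiliary spin, so $\omega_x^\dagger$ annihilates it. For the same reason $\omega_x^\dagger$ annihilates $(1-P_i)\partial_{ie}\Phi\otimes Z$. Therefore

$$R^ng_{ie}=\Omega^\dagger[P_i\partial_{ie}\Phi\otimes Z]+\frac12\sum_{\nu,w}(du^\nu-\chi^\nu)(e,w)\,\partial_\nu\mathbf m\cdot\boldsymbol\sigma_{x_i+w}\,\Omega^\dagger[\Phi\otimes Z]+O(R^{-1}).\tag{15}$$

Since $\partial_\nu\mathbf m\perp\mathbf m$, the term with a given $w$ flips the spin at $x_i+w$. Terms with different $w$ are thus orthogonal to each other and to the first term, up to $O(R^{-1})$. We also have $|(1-P_i)\nabla_i\Phi|^2=\frac14|\nabla\mathbf m|^2|\Phi|^2$. By (13), the limit of $\sum\|g_{ie}\|^2$ is arbitrarily close to the kinetic term of (4). This proves the upper bound in (5).

## 4. Continuum limit of the ground state

Take a sequence of parameters along which the ratio in (5) tends to its lower limit. This limit is finite by Sec. 3. Below, $C$ denotes constants independent of $R$ and $L$.

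**1) Localization.** Take a partition of unity $\sum_bf_b^2=1$ on the torus, with supports in squares of side of order $\ell R$ and with gradients $O(1/\ell R)$. For an unordered collection $\beta$ of $n$ labels, let $f_\beta^2(X)$ be the sum of $\prod_if_{b_i}^2(x_i)$ over its distinct orderings. These functions are symmetric and commute with the last two terms of (8). The usual localization formula gives

$$\sum_\beta\langle f_\beta\Psi,Kf_\beta\Psi\rangle\le\langle\Psi,K\Psi\rangle+C(\ell R)^{-2}.$$

At the price $C/\ell^2$ we may therefore replace the ground state by a normalized $\Psi$ whose holes lie in a union of $n$ squares. We let $\ell\to\infty$ at the very end. Positivity of the terms in (8) gives $\langle K\rangle\le C/R^2$.

Along a subsequence the squares group into clusters of size $O(R)$, at mutual distances much larger than $R$. We write the proof for one cluster, contained in a square $R\Lambda$. For several clusters, the continuum coordinates run over a disjoint union of planes, and we drop the Coulomb energy between different planes. The final bound by $\mathcal E_n$ still applies, since the squares can be placed arbitrarily far apart in one plane.

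**2) Long jumps of a hole.** Let $Q$ exchange two spins at fixed positions within distance 2 of a given hole. On configurations with no other hole in the surrounding $5\times5$ square,

$$\|(Q-1)\Psi\|\le C/R .\tag{16}$$

Indeed, consider one hole in this square, with the form $\sum|(T-1)\Psi|^2$ summed over its internal bonds. By Nagaoka's theorem [7], the form vanishes only on states symmetric in all the spins of the square. The space is finite-dimensional, so the form dominates a multiple of $|(Q-1)\Psi|^2$ at the center. Summing over the positions of the square gives (16).

Next we build a long jump from local moves, as in the comparison method for random walks [21]. Let $T=T_{ie}$, and let $Q$ exchange the spins at $x_i+e$ and $x_i+2e$. The direct exchange of the hole with a spin at distance $k$ is

$$U=T^{k-1}(T^{-1}Q)^{k-1}T^k .\tag{17}$$

To check this, write the sites in the direction of motion and denote the hole by $\circ$. The three factors, from right to left, give

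$$(\circ,s_1,\dots,s_k)\to(s_1,\dots,s_k,\circ)\to(s_k,\circ,s_1,\dots,s_{k-1})\to(s_k,s_1,\dots,s_{k-1},\circ).$$

The same construction works along a path with a corner.

For $v=(v_1,\dots,v_n)$ with all $v_i\neq0$, put $(U_v\Psi)(X)=\Omega_X^\dagger\Omega_{X+v}\Psi(X+v)$. Move the holes one at a time, each along a horizontal and then a vertical segment. Another hole can come within distance 3 of the path only if some coordinate of some difference $x_i-x_j$ takes one of $O(1)$ values.

Each such value has probability $O(1/R)$. This is because the discrete gradient of $|\Psi(X)|$ has norm at most $\langle K\rangle^{1/2}$, so the distribution of that coordinate has total variation $O(1/R)$. On all other configurations, $U_v$ is an isometry and a product of $O(|v|)$ moves. Each move changes $\Psi$ by $O(1/R)$. Hence

$$\|(U_v-1)\Psi\|\le C|v|/R+o(1),\qquad\|U_v\Psi\|=1+o(1).\tag{18}$$

**3) Classical fields.** To take limits of vectors that belong to different spaces, we use Hilbert space ultraproducts. We fix a free ultrafilter and regard a bounded sequence of vectors as one vector, with the limit of the scalar products as the scalar product. Bounded sequences of operators act term by term. From now on, equations are understood in this limit unless an error term in $R$ is shown.

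Let $\mathcal H$ be the limit of the spaces $\mathcal S$. Among the functions of $X$ with values in $V\otimes\mathcal S$, consider $R^{-n}f(X/R)\eta$, where $f$ is continuous with compact support and $\eta\in V\otimes\mathcal H$. Their closed span is $L^2(\mathbb R^{2n};V\otimes\mathcal H)$. We call its vectors *slow* and denote the projector on it by $\Pi$.

A *row family* is a uniformly bounded family of operators $A_x$ on $\mathcal S$, each acting within a fixed distance of the lattice row through $x$. Consider the averages

$$A(\varphi)=R^{-2}\sum_x\varphi(x/R)A_x ,\tag{19}$$

with $\varphi$ continuous and compactly supported. The commutator of two such averages is $O(1/R)$, so they all commute on $\mathcal H$, like the macroscopic observables of Ref. [22]. Also $\|A(\varphi)\|\le\sup\|A_x\|\int|\varphi|$.

By the spectral theorem we can write $\mathcal H=L^2(Y,\mu)$, with $Y$ a disjoint union of finite measure spaces, so that each $A(\varphi)$ is multiplication by $\int\varphi(r)a(r,y)\,dr$. We call the bounded function $a$ the *field* of $A_x$. It depends linearly on $A_x$ and is nonnegative when $A_x\ge0$. Slow vectors become $V$-valued functions of $(r_1,\dots,r_n,y)$. Testing with products $f=\prod_if_i(r_i)$ shows that

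$$\Pi A^{(1)}_{x_1}\cdots A^{(n)}_{x_n}\Pi\ \text{ is multiplication by }\prod_ia^{(i)}(r_i,y).\tag{20}$$

Let $\mathbf m(r,y)$ be the field of $\boldsymbol\sigma_x$, so that $|\mathbf m|\le1$. For almost every $(r,y)$, the fields of operators acting at fixed distances from $x$ define a translation invariant state of the infinite spin system. Its magnetization is $\mathbf m$. Where $|\mathbf m|=1$, the one-site states are pure, and this state is the product state polarized along $\mathbf m$.

In the same way, operators on the two sites $x$ and $x+\lfloor vR\rfloor e$ of one row define a two-spin state. Its magnetizations are $\mathbf m(r,y)$ and $\mathbf m(r+ve,y)$. It factorizes if one of them has unit length.

**4) The wave function.** Define $\Phi=\Pi\Omega\Psi$. It is antisymmetric and supported in $\Lambda^n$. We claim that

$$\Psi=\Omega^\dagger\Phi,\qquad\|\Phi\|=1,\qquad\Phi\in H^1,\qquad P_i\Phi=\Phi,\tag{21}$$

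where $P_i=\frac12[1-\boldsymbol\tau_i\cdot\mathbf m(r_i,y)]$.

Let $p$ be a continuous, compactly supported probability density on $\mathbb R^{2n}$. Let $p*$ denote the average over translations of $X/R$ with this weight. It commutes with $\Pi$. It also maps $\Omega\Psi$ to a slow vector, because on a bounded region its kernel is a uniform limit of finite sums of products. Thus $p*\Phi=p*\Omega\Psi$, and $\Omega^\dagger(p*\Phi)$ is an average of the vectors $U_v\Psi$. By (18),

$$\|\Omega^\dagger(p*\Phi)-\Psi\|\le C\int p(v)|v|\,dv,\qquad1-{\rm Re}\langle\Phi,p*\Phi\rangle\le C\int p(v)|v|^2dv .$$

Concentrating $p$ at the origin gives the first two statements of (21). Concentrating it at a point $v$ gives $\|\Phi(\cdot+v)-\Phi\|\le C|v|$, which is the third. Finally, (10) and (20) give

$$\Phi=\Pi\Omega\Omega^\dagger\Phi=P_1\cdots P_n\Phi .$$

The eigenvalues of $P_i$ are $\frac12(1\pm|\mathbf m|)$. So wherever $\Phi\ne0$ we must have $|\mathbf m(r_i,y)|=1$ and $P_i\Phi=\Phi$.

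Consequently, for almost every $y$ with $\Phi_y\equiv\Phi(\cdot,y)\ne0$, the triple $(G_y,\mathbf m(\cdot,y),\Phi_y/\|\Phi_y\|)$ is admissible. Here $G_y=\{r\in\Lambda:|\mathbf m(r,y)|=1\}$.

**5) Exchange and Coulomb energies.** By (11), $R^{-2}(h-h_0)\ge B-o(1)$, where $B=R^{-2}h_{R\Lambda}-e_{\rm AF}|\Lambda|$ and $h_{R\Lambda}$ is the exchange energy inside $R\Lambda$. By (10), the inequality carries over to states with holes. In the limit $B$ commutes with $\Omega$ and $\Pi$, so $\langle\Psi,B\Psi\rangle=\langle\Phi,B\Phi\rangle$.

A translation invariant state has energy per site at least $e_{\rm AF}$. On $G_y$ the state is polarized, and its energy per site is $e_{\rm AF}+\epsilon(\mathbf m)$. Hence

$$\lim R^{-2}\langle h-h_0\rangle\ge\int d\mu(y)\,\|\Phi_y\|^2\int_{G_y}\epsilon(\mathbf m).\tag{22}$$

For a bounded continuous function $f$ of $X/R$, Eq. (21) gives $\langle\Psi,f\Psi\rangle=\langle\Phi,f\Phi\rangle$. Truncating the Coulomb potential and then removing the truncation shows that the Coulomb energy is at least that of $\Phi$.

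## 5. Kinetic energy of the holes. Lower bound for the energy

It remains to prove, for each hole, that

$$\sum_e\|g_e\|^2\ge\|P\nabla\Phi\|^2+\kappa\|(1-P)\nabla\Phi\|^2 .\tag{23}$$

We omit the index $i$ and denote the position of this hole by $x$, or by $r$ in the continuum. We find two projections of $g_e$, one for each term.

**1) Motion without spin flips.** We show that

$$\langle\Omega^\dagger P\partial_e\Phi,\,g_e\rangle=\|P\partial_e\Phi\|^2 .\tag{24}$$

Since $P=\Pi L\Pi$ on slow vectors, this statement does not refer to the choice of $Y$. We may therefore take $e$ horizontal; for vertical $e$ one uses column families instead. Discard the configurations with another hole within three rows of $x$. This does not change $\Omega^\dagger\eta$ for slow $\eta$, and it makes the operators $T$ and $Q$ of (17) unitary.

Where $\Phi\neq0$, the common range of all $P_i$ is one-dimensional. Where $\Phi=0$, we have $\partial_e\Phi=0$ almost everywhere. Thus $P\partial_e\Phi=b\Phi$ with a scalar function $b(r_1,\dots,r_n,y)$. By truncation of $b$, it suffices to prove

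$$\langle\xi,g_e\rangle=\langle b\Phi,\partial_e\Phi\rangle,\qquad\xi=\Omega^\dagger b\Phi,\tag{25}$$

for every bounded $b$.

Let $v>0$ be small, and let $W$ be any product of at most $4vR$ factors $T^{\pm1}$ and $Q$. We first show that

$$\|(W-1)\xi\|\le\delta(v),\qquad\delta(v)\to0\ \text{ as }v\to0,\tag{26}$$

with $\delta(v)$ independent of $W$. The operator $W$ replaces the argument $X$ by $X'$, in which $x$ is shifted along its row. It also applies a permutation $W_X$ of the spins of that row. Put $N_X=W_X\Omega^\dagger_{X'}-\Omega_X^\dagger$. For slow $\eta$,

$$\|(W-1)\Omega^\dagger\eta-N\eta\|\le C\sup_{|s|\le4v}\|\eta(\cdot+se)-\eta\| .\tag{27}$$

Now $N^\dagger N$ is a matrix of row families for the given hole, multiplied by $L_j$ for the other holes. By (20), $\Pi N^\dagger N\Pi$ is multiplication by a nonnegative matrix. Therefore $\|Nb\Phi\|\le\|b\|_\infty\|N\Phi\|$.

Each factor of $W$ changes $\Psi$ by $O(1/R)$, so $\|(W-1)\Psi\|\le Cv$. Equation (27) with $\eta=\Phi$ then gives $\|N\Phi\|\le Cv$. Using (27) again with $\eta=b\Phi$, we obtain (26), because translations are continuous in $L^2$. The product $W$ may be chosen separately for each $R$, so the bound is uniform in $W$. In particular, $T\xi=Q\xi=\xi$.

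Write the jump (17) with $k=\lfloor vR\rfloor$ as a product $W_1W_2\cdots$ of single factors. Then

$$U-1=\sum_jW_1\cdots W_{j-1}(W_j-1).$$

By (26), in the scalar product $\langle\xi,(U-1)\Psi\rangle$ we may drop $W_1\cdots W_{j-1}$ from every term, with total error $O(v\delta(v))$. The three kinds of factors contribute as follows:

$$R\langle\xi,(T-1)\Psi\rangle=\langle\xi,g_e\rangle,\qquad R\langle\xi,(T^{-1}-1)\Psi\rangle=-\langle T\xi,g_e\rangle=-\langle\xi,g_e\rangle,$$

$$R\langle\xi,(Q-1)\Psi\rangle=-\tfrac12\langle(Q-1)\xi,R(Q-1)\Psi\rangle=0 .$$

The last equality uses (16). There are $2k-1$ factors $T$ and $k-1$ factors $T^{-1}$, so

$$\langle\xi,(U-1)\Psi\rangle=v\langle\xi,g_e\rangle+o(v).$$

On the other hand, $U$ is a translation followed by $\omega_x^\dagger\omega_{x+ke}$. Thus $\Omega U\Omega^\dagger\Phi$ is the translated $\Phi$, multiplied by the operators $L$ at $x$ and at $x+ke$ and by $L_j$ for the other holes. The two-spin state factorizes wherever $\Phi(r+ve)\ne0$. Hence

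$$\Pi\Omega U\Psi=P(r)P(r+ve)\Phi(r+ve)=P(r)\Phi(r+ve).$$

It follows that $\langle\xi,(U-1)\Psi\rangle=\langle b\Phi,\Phi(\cdot+ve)-\Phi\rangle$. Dividing by $v$ and letting $v\to0$ proves (25), and hence (24).

**2) Motion with one spin flip.** Let $I$ be a real, finitely supported, divergence-free current on the network of Sec. 2. Let $\mathbf A$ be a real vector which depends measurably on $r_1,\dots,r_n$ and on the field $\mathbf m(\cdot,y)$, with $\mathbf A\Phi\in L^2$. We show that

$$\sum_{e,w}I(e,w)\,{\rm Re}\langle\boldsymbol\sigma_{x+w}\cdot\Omega^\dagger\mathbf A\Phi,\,g_e\rangle=\sum_e\langle I,\chi^e\rangle\,{\rm Re}\langle\boldsymbol\tau\cdot\mathbf A\Phi,\partial_e\Phi\rangle .\tag{28}$$

Both sides are linear and continuous in $\mathbf A\Phi\in L^2$. So it suffices to treat one Cartesian component $A$ of a special form. We take it to be a smooth function of the positions, compactly supported away from the diagonals, times a polynomial in averages (19) of the spin.

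On the lattice such an $A$ is represented by a Hermitian operator $\hat A$, with the averages taken over the occupied sites. One hop changes an average by $O(R^{-2})$, so

$$T_e\hat AT_e^{-1}=\hat A+R^{-1}\partial_e\hat A+O(R^{-2}).$$

By the definition of $\theta_e$, the same conjugation turns $\sigma_{x+\theta_ew}$ into $\sigma_{x+w}$. Put $s(w)=\langle\Psi,\hat A\sigma_{x+w}\Psi\rangle$. Since $T_e\Psi=\Psi+g_e/R$, we find

$$R\,[s(\theta_ew)-s(w)]=2{\rm Re}\langle\sigma_{x+w}\hat A\Psi,g_e\rangle+\langle\Psi,(\partial_e\hat A)\sigma_{x+w}\Psi\rangle+O(R^{-1}).\tag{29}$$

The local state is polarized, and $\mathbf m|\Phi|^2=-\Phi^\dagger\boldsymbol\tau\Phi$. The second term on the right therefore tends to

$$-\langle\Phi,(\partial_eA)\tau\Phi\rangle=2{\rm Re}\langle\tau A\Phi,\partial_e\Phi\rangle,$$

independently of $w$. Multiply (29) by $I(e,w)$ and sum over the edges. The left side cancels exactly, because $I$ is divergence-free. With (12) we arrive at (28).

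We now choose $\mathbf A$. The constraint $P\Phi=\Phi$ implies

$$-\tfrac12\boldsymbol\tau\cdot[\mathbf m(r+v\nu)-\mathbf m(r)]\,\Phi(r+v\nu)=[1-P(r)]\,[\Phi(r+v\nu)-\Phi(r)].$$

Divide by $v$ and let $v\to0$. Along a subsequence, the difference quotient of $-\mathbf m/2$ converges almost everywhere on $\{\Phi\ne0\}$. Its limit $\mathbf A_\nu$ is allowed in (28), and it satisfies

$$\boldsymbol\tau\cdot\mathbf A_\nu\Phi=(1-P)\partial_\nu\Phi,\qquad\mathbf A_\nu\cdot\mathbf m=0 .\tag{30}$$

The second relation holds because $(1-P)\partial_\nu\Phi$ is pointwise orthogonal to $\Phi$.

**3) Combination of the two projections.** Consider

$$\xi_e=\Omega^\dagger P\partial_e\Phi+\sum_{\nu,w}I^\nu(e,w)\,\boldsymbol\sigma_{x+w}\cdot\Omega^\dagger\mathbf A_\nu\Phi .\tag{31}$$

Here $I^\nu$ is first replaced by a finitely supported divergence-free approximation, which is then sent to $I^\nu$. The local state is a product state and $\mathbf A_\nu\perp\mathbf m$. By (20), terms with different $w$ are therefore orthogonal to each other and to the first term.

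Equations (13) and (30) show that $\sum_e\|\xi_e\|^2$ equals the right side of (23). By (13), (24) and (28), so does $\sum_e{\rm Re}\langle\xi_e,g_e\rangle$. The inequality $\|g_e\|^2\ge2{\rm Re}\langle\xi_e,g_e\rangle-\|\xi_e\|^2$ now gives (23).

Adding (22), (23) and the Coulomb energy, we find that the limit of the expectation of (8) is at least

$$\int d\mu(y)\,\|\Phi_y\|^2\,\mathcal F\big(G_y,\mathbf m(\cdot,y),\Phi_y/\|\Phi_y\|\big)\ge\mathcal E_n(q).$$

Letting $\ell\to\infty$ completes the proof of (5).

## 6. Two holes with Coulomb repulsion. Energy of the bound state

Let $\lambda_1\le\lambda_2$ be the two lowest Dirichlet eigenvalues of $G$, defined on $H^1$ functions that vanish outside $G$. We use the Faber–Krahn and Krahn–Szegő inequalities [23],

$$\lambda_1|G|\ge\pi j_0^2,\qquad\lambda_2|G|\ge2\pi j_0^2 .\tag{32}$$

For one hole, $|P\nabla\Phi|\ge|\nabla|\Phi||$. Hence $\mathcal F\ge\lambda_1+\epsilon_0|G|\ge2j_0\sqrt{\pi\epsilon_0}$. A disc polarized in the $xy$ spin plane attains this value, so $2\mathcal E_1=17.049\ldots\sqrt{\epsilon_0}$.

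**1) Upper bound at $q=0$.** Keep the same uniform polarization. Put the holes in the orbitals $J_0(j_0r)$ and $J_1(j_1r)\cos\theta$ of the unit disc. Their kinetic energies along the two axes add up to

$$k_1=\tfrac12j_0^2+\tfrac34j_1^2,\qquad k_2=\tfrac12j_0^2+\tfrac14j_1^2 .$$

Stretch the disc and the orbitals into an ellipse with semiaxes $a_1,a_2$. Then $\mathcal F=k_1/a_1^2+k_2/a_2^2+\pi\epsilon_0a_1a_2$, and minimization gives

$$\mathcal E_2(0)\le2\big(2\pi\epsilon_0\sqrt{k_1k_2}\big)^{1/2}=15.493\ldots\sqrt{\epsilon_0}.\tag{33}$$

This is the upper bound in (6). A uniformly polarized disc gives only $16.03\ldots\sqrt{\epsilon_0}$, so it is not optimal even at leading order. Noncircular droplets were seen in the Ising version of the model [11].

**2) Lower bound at $q=0$.** The kinetic term is now a one-body form, so it suffices to consider two orthonormal orbitals $\phi_1,\phi_2$. Their kinetic energy is

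$$\sum_k\big[\kappa\|\nabla\phi_k\|^2+(1-\kappa)\|P\nabla\phi_k\|^2\big].$$

For a scalar function $f$, the constraint and Bessel's inequality give

$$\sum_{k,\sigma}|\langle f\otimes\sigma,\phi_k\rangle|^2\le\sum_\sigma\|P(f\otimes\sigma)\|^2\le\|f\|^2 .$$

Thus the spin-summed density matrix is at most one, and $\sum_k\|\nabla\phi_k\|^2\ge\lambda_1+\lambda_2$.

For the other term, write the rank-one matrix $\phi_j^\dagger(r)\phi_k(r)$ as $\frac12\rho(1+\mathbf s\cdot\boldsymbol\tau)_{jk}$ with $|\mathbf s|=1$. Orthonormality means $\int\rho=2$ and $\int\rho\,\mathbf s=0$. Dropping the nonnegative contribution of the current, we have pointwise

$$\sum_k|P\nabla\phi_k|^2\ge|\nabla\sqrt\rho|^2+\tfrac14\rho|\nabla\mathbf s|^2 .$$

Put $K_0=\|\nabla\sqrt\rho\|^2\ge2\lambda_1$. Each component of $\sqrt\rho\,\mathbf s$ is orthogonal to $\sqrt\rho$, so the two Rayleigh quotients add up to at least $\lambda_1+\lambda_2$. Multiplying by the squared norm of the component and summing over components gives

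$$2K_0+\int\rho|\nabla\mathbf s|^2\ge2(\lambda_1+\lambda_2).$$

Hence $\sum_k\|P\nabla\phi_k\|^2\ge\frac12(3\lambda_1+\lambda_2)$. By (32), the kinetic energy is at least $\frac12(5+\kappa)\pi j_0^2/|G|$. Therefore

$$\mathcal E_2(0)\ge j_0\sqrt{2\pi(5+\kappa)\epsilon_0}=14.094\ldots\sqrt{\epsilon_0},\tag{34}$$

which is the lower bound in (6).

**3) The Coulomb threshold.** As an infimum of nondecreasing affine functions of $q$, the function $\mathcal D(q)$ is concave and nondecreasing. Two distant droplets show that $\mathcal D\le0$. To prove (7), we need only show that $\mathcal D<0$ for small $q$ and $\mathcal D=0$ for large $q$.

The trial function of (33) is odd in the relative coordinate. On odd functions, the planar Coulomb problem obeys $-\nabla^2-z/d\ge-z^2/9$ for all $z>0$, where $d=|r_1-r_2|$. Optimizing over $z$ gives $\langle1/d\rangle\le\frac23\sqrt{K_1/2}$, where $K_1$ is the total kinetic energy. Here $K_1$ is half of (33), so

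$$\mathcal D(q)\le-1.555\sqrt{\epsilon_0}+1.313\,q\,\epsilon_0^{1/4}.$$

This is negative for $q\le1.18\,\epsilon_0^{1/4}$.

For large $q$ we adapt the localization argument of Frank, Lieb, Seiringer and Thomas [24]. The kinetic energy is at least that of the scalar function $|\Phi|$. Split this function by a quadratic partition of unity into pieces with $d\le2$ and with $2^{k-1}\le d\le2^{k+1}$, $k\ge1$. In the $k$th piece, localize each particle further to a disc of radius $2^{k-3}$. The total localization error is bounded by the potential $C\min(1,d^{-2})\le C/d$.

In every nonzero piece with $k\ge1$ the two discs are disjoint. Apply (32) to the parts of $G$ lying in these discs. It shows that the kinetic energy of the normalized piece plus $\epsilon_0|G|$ is at least $2\mathcal E_1$. In the piece with $d\le2$, the remaining potential $(q-C)/d$ alone is at least $2\mathcal E_1$ when $q\ge C+4\mathcal E_1$. For such $q$ we obtain $\mathcal F\ge2\mathcal E_1$, and (7) follows.

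## 7. Conclusion

We have reduced the strong coupling limit of the $n$-hole problem to the variational problem (4), with matching upper and lower bounds. For the Heisenberg background the known numerical value is $\epsilon_0\approx1.169$. Without Coulomb repulsion, the limit of $\Delta/\sqrt{tJ}$ then lies between about $-3.2$ and $-1.7$. So even if the pair disappears at intermediate coupling, as found in Ref. [1], binding returns at large $t/J$. This agrees with the numerical evidence of Refs. [11,12].

Contact interactions do not affect the limit. The trial function (14) vanishes when two holes are close, and a repulsion can only help the lower bound. Thus (5) is unchanged by any finite-range repulsion, even a hard core. The usual term $-Jn_xn_y/4$ changes $E_n-E_0$ only by $O(J)$. The Coulomb tail does matter, but it must reach $\gamma=q_cJ(t/J)^{3/4}$ to remove the binding at order $\sqrt{tJ}$.

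The factor $\kappa$ is a leading-order quantum effect. For example, evaluate the kinetic term of (4) for two holes on a ring of length $l$. Uniform polarization gives $4\pi^2/l^2$, whereas one full turn of $\mathbf m$ along a great circle gives $2\pi^2(1+\kappa)/l^2$. For classical spins these two states are degenerate, as noted in Ref. [10]. With $\kappa<1$ the twisted state is lower, in agreement with Ref. [13].

Several questions remain open. We have not solved (4) in closed form for $n\ge2$, and we do not know whether the optimal two-hole droplet is uniformly polarized. For $q\ge q_c$ our result says only that $\Delta=o(\sqrt{tJ})$, so weaker binding is not excluded. Finally, the proof gives no rate of convergence, and it does not decide the question of pairing at the cuprate value $t/J\approx3$.
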